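\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\Lch}{\check\Lambda}

\begin{document}

\title[The Atiyah-Weil criterion in positive characteristic]{The Atiyah-Weil criterion for principal bundles in positive characteristic}
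\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group in characteristic $p>0$. We determine which $G$-bundles on a smooth complete curve admit a connection, for all $G$ and $p$ apart from types $B_n$, $C_n$, $F_4$ with $p=2$ and type $G_2$ with $p=3$. The only obstructions are certain degrees in $\BZ/p$, attached to reductions to possibly disconnected subgroups of maximal rank. We show that this criterion is false in each of the excluded cases. We also prove that the classical criterion in terms of Levi reductions holds on all curves if and only if $p$ is good and the center of $G$ is smooth. For example, a curve of genus at least $2$ carries a stable $\SL_n$-bundle without a connection exactly when $p$ divides $n$ and the $p$-rank of the curve is positive. The main step is to show that the Atiyah class commutes with a $p$-th power operation on the coadjoint bundle.
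\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $X$ be a smooth complete curve over an algebraically closed field $k$, and let $G$ be a connected reductive group over $k$. This article concerns the question of which $G$-bundles on $X$ admit a connection.

Over the complex numbers, Weil \cite{Weil} and Atiyah \cite{Atiyah} showed that a vector bundle admits a connection if and only if all its direct summands have degree $0$. Azad and Biswas \cite{AB} extended this to reductive groups, with reductions to Levi subgroups in place of direct sum decompositions. In characteristic $p>0$ one asks instead that the degrees be divisible by $p$. Biswas and Subramanian proved this criterion for vector bundles in \cite{BS2}. In \cite{BS1} they proved it for reductive groups when $p>5$ and $G$ has no simple factor of type $A_{n-1}$ with $p \mid n$, with a weaker bound on $p$ for the other classical groups. To our knowledge the question has remained open for bad primes, and for $\SL_n$ with $p \mid n$.

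We show that in these cases there are new obstructions, and we find all of them unless $p$ is one of the characteristics in which the root system admits a special isogeny. In those characteristics we prove that yet further obstructions exist, but we do not classify them. The precise statement is Theorem \ref{main}.

\subsection{Main results}

\subsubsection{The criterion}
A character $\chi$ of a maximal torus defines an element $d\chi$ of the dual Lie algebra $\fg^*$. Its stabilizer $G_\chi$ need be neither a Levi subgroup nor connected. Every $G_\chi$-bundle on $X$ has a \textit{$\chi$-degree} in $\BZ/p$. Outside the special characteristics, we prove that a $G$-bundle admits a connection if and only if all its reductions to the groups $G_\chi$ have $\chi$-degree $0$. This includes $E_8$ in characteristics $2$, $3$ and $5$, and all isogeny types.

The proof also gives a criterion for logarithmic connections. Results of this kind for vector bundles are due to Crawley-Boevey \cite{CB} over the complex numbers and to Manikandan and Singh \cite{MS} in characteristic $p$.

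\subsubsection{The range of the classical criterion}
On a curve of genus at least $5$, we prove that Levi reductions detect all obstructions if and only if $p$ is good and either the center of $G$ is smooth or the curve has $p$-rank $0$.

\subsubsection{The method}
Following Atiyah, we view the obstruction to a connection on a bundle $E$ as a linear form $a_E$ on $H^0(X,\fg^*_E)$. The classical argument shows that $a_E$ kills a nilpotent section by finding a parabolic reduction adapted to it. In our generality no such reduction need exist, because $k(X)$ is imperfect. For $\SL_2$ and $p=2$, for instance, the element $\left(\begin{smallmatrix} 0&1\\ f&0\end{smallmatrix}\right)$ of $\fg^*=\mathfrak{pgl}_2$ is nilpotent, but its eigenline involves $\sqrt f$.

We instead make $\fg^*$ into a restricted Lie algebra and prove the identity
$$a_E(s^{[p]}) \ = \ a_E(s)^p .$$
It follows from the residue theorem and from the restricted structure of an affine Kac-Moody algebra. The latter structure is well known (see for example \cite{Mathieu}), and we prove what we need about it. The coadjoint representation in small characteristic was studied by Kac and Weisfeiler \cite{KW}. Spice and Tsai \cite{ST} discuss whether it carries a $p$-th power operation, and show by an example that one with the expected properties does not always exist.

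\subsection{Structure of the article}

Section \ref{statement} contains the definitions and the main theorem. Section \ref{preparations} relates $\chi$-degrees to the form $a_E$. In Section \ref{operation} we construct the $p$-th power operation, and in Section \ref{identity} we prove the identity above. The positive parts of the theorem are deduced in Section \ref{positive}. Section \ref{negative} contains the counterexamples and does not use Sections \ref{operation} and \ref{identity}, except through one implication in part $(f)$ of the theorem.

\section{The main theorem}
\label{statement}

\subsection{The setting}

\subsubsection{Notation related to the curve}
From now on $k$ is algebraically closed of characteristic $p>0$. The curve $X$ is connected, of genus $g_X$, with function field $K$ and sheaf of differentials $\Omega$. We write $\CO_x \subset K_x$ for the completions at a point $x$. Recall that $X$ has positive $p$-rank if and only if it has a connected \'etale cover with group $\BZ/p$.

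\subsubsection{Notation related to the group}
Fix a maximal torus and a Borel subgroup $T \subset B \subset G$, with Lie algebras $\ft \subset \fb=\ft\oplus\fn \subset \fg$. Let $\Lambda$ and $\Lch$ be the character and cocharacter lattices of $T$, let $R$ be the set of roots, and let $W$ be the Weyl group. Choose root groups $U_\alpha=\{x_\alpha(a)\}$ and Chevalley generators $e_\alpha$, so that $h_\alpha=[e_\alpha,e_{-\alpha}]$ is the image of the coroot $\check\alpha$ in $\ft=\Lch\otimes k$. We regard $\ft^*=\Lambda\otimes k$ as the subspace of $\fg^*$ which kills all $e_\alpha$.

We call $p$ \textit{special} for $G$ if $p=2$ and $R$ has a component of type $B_n$, $C_n$ ($n\geq 2$) or $F_4$, or if $p=3$ and $R$ has a component of type $G_2$. As usual $p$ is \textit{bad} if it divides a coefficient of the highest root of some component, and \textit{good} otherwise. Special primes are bad. The center of $G$ is smooth if and only if $\Lambda/\BZ R$ has no $p$-torsion.

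\subsection{Degrees modulo $p$}

\subsubsection{The Levi condition}
Let $H\subset G$ be a connected reductive subgroup containing $T$, and let $\pi_1(H)$ be the quotient of $\Lch$ by the coroot lattice of $H$. An $H$-bundle on $X$ has a degree in $\pi_1(H)$, namely the class of the degree of any Borel reduction. We say that a $G$-bundle satisfies the \textit{Levi condition} if each of its reductions to a Levi subgroup $L\supset T$, including $L=G$, has degree in $p\,\pi_1(L)$.

\subsubsection{The groups $G_\chi$}
For $\chi\in\Lambda$ let $G_\chi$ be the stabilizer of $d\chi\in\ft^*\subset\fg^*$. By Lemma \ref{stabilizer} it is smooth, and its identity component is reductive with root system
$$R_\chi \ = \ \{\alpha\in R \mid \langle\chi,\check\alpha\rangle\equiv 0 \bmod p\}.$$
A reduction $E_\chi$ of a $G$-bundle $E$ to $G_\chi$ is therefore the same as a section of $\fg^*_E$ which lies everywhere in the orbit of $d\chi$. We call it the \textit{section of the reduction}.

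\subsubsection{The $\chi$-degree}
\label{chi-degree}
On a smooth variety let $\Omega_{\log}\cong\CO^*/\CO^{*p}$ be the \'etale sheaf of $1$-forms which are locally of the form $df/f$. Since the Brauer group of $X$ vanishes,
$$H^1_{et}(X,\Omega_{\log}) \ = \ \Pic(X)/p \ = \ \BZ/p .$$
The restriction of $d\chi$ to $\Lie G_\chi$ defines a bi-invariant $1$-form $\eta$ on $G_\chi$. It is a section of $\Omega_{\log}$ by Lemma \ref{degree lemma}. By bi-invariance its pullback under multiplication is $\mathrm{pr}_1^*\eta+\mathrm{pr}_2^*\eta$. So if a $G_\chi$-bundle $E_\chi$ has transition functions $h_{ij}$ on an \'etale cover, the forms $h_{ij}^*\eta$ are a cocycle. We call its class
$$\deg_\chi(E_\chi) \ \in \ \BZ/p$$
the \textit{$\chi$-degree} of $E_\chi$. If $G_\chi$ is connected, it equals $\langle\chi,\deg E_\chi\rangle$ modulo $p$.

\subsection{Statement of the theorem}

\subsubsection{Logarithmic connections}
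\label{log data}
For the last part of the theorem, fix distinct points $x_1,\dots,x_m$, reductions of the fibers $E_{x_i}$ to $B$, and elements $\lambda_i\in\ft$. A \textit{connection of type $\lambda$} on $E$ is regular away from the $x_i$, and has at $x_i$ at most a simple pole with residue in $\lambda_i+\fn$. A section $s$ of $\fg^*_E$ is \textit{compatible} if each $s(x_i)$ lies in the annihilator $\fn^\perp$ of $\fn$.

\begin{theorem}
\label{main}
Let $G$ be a connected reductive group, and let $E$ denote a $G$-bundle on $X$.
\begin{itemize}
\item[$(a)$] If $E$ admits a connection, then for every $\chi\in\Lambda$ every reduction of $E$ to $G_\chi$ has $\chi$-degree $0$. In particular $E$ satisfies the Levi condition.

\smallskip
\item[$(b)$] Assume that $p$ is not special for $G$. If all the $\chi$-degrees in $(a)$ vanish, then $E$ admits a connection.

\smallskip
\item[$(c)$] Assume that $p$ is special for $G$ and that $g_X\geq 4$. Then there is a $G$-bundle on $X$ for which all these $\chi$-degrees vanish but which admits no connection.

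\smallskip
\item[$(d)$] Assume that $p$ is good, and that the center of $G$ is smooth or $X$ has $p$-rank $0$. Then $E$ admits a connection if and only if it satisfies the Levi condition.

\smallskip
\item[$(e)$] Assume that the hypothesis of $(d)$ fails and that $g_X\geq 5$. Then some $G$-bundle on $X$ satisfies the Levi condition but admits no connection.

\smallskip
\item[$(f)$] Assume that $g_X\geq 2$. There is a stable $\SL_n$-bundle on $X$ without a connection if and only if $p\mid n$ and $X$ has positive $p$-rank.

\smallskip
\item[$(g)$] Assume that $p$ is not special for $G$. Then $E$ admits a connection of type $\lambda$ if and only if
$$\deg_\chi(E_\chi)+\sum_i\langle s(x_i),\lambda_i\rangle \ = \ 0 \quad\text{in } k$$
for every $\chi\in\Lambda$ and every reduction $E_\chi$ whose section $s$ is compatible.
\end{itemize}
\end{theorem}

\subsection{Remarks and complements}

\subsubsection{The case $G=\GL_n$}
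Only the $W$-orbit of $\chi$ in $\Lambda/p\Lambda$ matters, so the theorem involves finitely many subgroups. For $\GL_n$ they are Levi subgroups, and we recover the result of \cite{BS2}. Hence the stable bundles in part $(f)$ do admit connections as vector bundles. None of these induces the trivial connection on the determinant.

\subsubsection{Lifting obstructions}
On a smooth variety, sections of $\Omega_{\log}$ classify $\mu_p$-torsors. The multiplicative form $\eta$ thus defines a central extension of $G_\chi$ by $\mu_p$, and the $\chi$-degree is the obstruction in $H^2_{fl}(X,\mu_p)=\BZ/p$ to lifting a bundle to this extension. We will not use this description.

\section{Preparations}
\label{preparations}

\subsection{The Atiyah functional}

\subsubsection{A residue formula}
Connections on $E$ form a torsor under the sheaf $\fg_E\otimes\Omega$, whose class is the Atiyah class. By Serre duality it defines a linear form
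$$a_E: \ H^0(X,\fg^*_E) \ \longrightarrow \ H^1(X,\Omega)=k ,$$
and $E$ admits a connection if and only if $a_E=0$. We normalize the last identification so that the Atiyah class of a line bundle is its degree. If $\nabla$ is a rational connection on $E$ and $\nabla_x$ is a regular connection over $\CO_x$ for each $x$, then
\begin{equation}
\label{residue formula}
a_E(s) \ = \ \sum_{x}\Res_x\langle s,\nabla_x-\nabla\rangle .
\end{equation}

Bundles under connected reductive groups are trivial over $K$, by the theorem of Steinberg and Borel-Springer \cite[8.6]{BoS}. Choose a section $e$ of $E$ over $K$ and sections $e_x$ over $\CO_x$, and write $e=e_xg_x$ with $g_x\in G(K_x)$. Take for $\nabla$ and $\nabla_x$ the connections which make these sections horizontal, and put $\theta_g=g^{-1}dg$. In the frame $e$, a section of $\fg^*_E$ is an element $s\in\fg^*\otimes K$ with $g_x\cdot s\in\fg^*\otimes\CO_x$ for all $x$, and
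\begin{equation}
\label{adelic formula}
a_E(s) \ = \ \sum_x\Res_x\langle s,\theta_{g_x}\rangle .
\end{equation}

\begin{lemma}
\label{Borel formula}
Let $E_B$ be a reduction of $E$ to $B$ of degree $\check\mu\in\Lch$. Let $s$ be a section of $(\fn^\perp)_{E_B}$, and let $\sigma\in\ft^*$ be its constant image under the $B$-invariant projection $\fn^\perp\to\ft^*$. Then $a_E(s)=\langle\sigma,\check\mu\rangle$.
\end{lemma}

\begin{proof}
In \eqref{residue formula} use connections coming from $E_B$. Their differences take values in $\fb$, and $s$ sees only the images in $\ft$. This reduces the claim to the case of a torus, and so to that of a line bundle.
\end{proof}

\subsection{Lemmas about the groups $G_\chi$}

\begin{lemma}
\label{stabilizer}
Let $\chi\in\Lambda$.
\begin{itemize}
\item[$(a)$] The group scheme $G_\chi$ is smooth, and $G_\chi^\circ$ is reductive with root system $R_\chi$. The orbit $G\cdot d\chi\cong G/G_\chi$ is closed in $\fg^*$.
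\item[$(b)$] The group $G_\chi/G_\chi^\circ$ embeds in the $p$-torsion subgroup of $\Lambda/\BZ R$.
\item[$(c)$] If $p$ is good, then $G_\chi^\circ$ is a Levi subgroup.
\end{itemize}
\end{lemma}

\begin{proof}
The Lie algebra of $G_\chi$ consists of the $\xi$ with $d\chi([\xi,\fg])=0$. It is spanned by $\ft$ and the $e_\alpha$ with $\alpha\in R_\chi$. The only basis vector of $\fg$ whose $\ft$-component is changed by $x_\alpha(a)$ is $e_{-\alpha}$, and the change is $ah_\alpha$. Hence $G_\chi$ contains $T$ and the $U_\alpha$ with $\alpha\in R_\chi$, and is smooth by comparison of dimensions. Its identity component is reductive because $R_\chi=-R_\chi$. The set $B\cdot d\chi$ is an orbit of a unipotent group, so it is closed. As $G/B$ is complete, $G\cdot d\chi$ is closed too.

By conjugacy of maximal tori $G_\chi/G_\chi^\circ=W_\chi/W(R_\chi)$, where $W_\chi$ is the stabilizer of $\chi$ modulo $p\Lambda$. For $w\in W_\chi$ write $w\chi-\chi=p\mu_w$. Then $w\mapsto\mu_w$ is a homomorphism to the $p$-torsion of $\Lambda/\BZ R$ which kills $W(R_\chi)$. If $\mu_w\in\BZ R$, then $v\mapsto wv-\mu_w$ is an element of the affine Weyl group $W\ltimes\BZ R$ fixing $\chi/p$. It is thus a product of reflections fixing $\chi/p$, and so $w\in W(R_\chi)$. This standard argument (compare \cite{Steinberg}) proves $(b)$.

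The coroots of $R_\chi$ form a closed subsystem $\check R_\chi$ of the dual root system $\check R$. If $p$ is good for $R$ it is good for $\check R$, so $\BZ\check R/\BZ\check R_\chi$ has no $p$-torsion \cite[I.4]{SS}. A coroot in the rational span of $\check R_\chi$ therefore has a prime-to-$p$ multiple in $\BZ\check R_\chi$, and so belongs to $\check R_\chi$. This proves $(c)$.
\end{proof}

\begin{lemma}
\label{degree lemma}
\begin{itemize}
\item[]
\item[$(a)$] The form $\eta$ of Section \ref{chi-degree} is a section of $\Omega_{\log}$.
\item[$(b)$] If $E_\chi$ is a reduction of $E$ with section $s$, then $a_E(s)=\deg_\chi(E_\chi)$ in $\BF_p\subset k$.
\item[$(c)$] If $E_\chi$ is induced from a bundle of degree $\check\mu$ under a connected reductive group $H$ with $T\subset H\subset G_\chi$, then $\deg_\chi(E_\chi)=\langle\chi,\check\mu\rangle$ modulo $p$.
\end{itemize}
\end{lemma}

\begin{proof}
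The sections of $\Omega_{\log}$ are the closed forms fixed by the Cartier operator $C$ \cite[III.4.14]{Milne}. The form $\eta$ is closed because $d\chi$ kills brackets in $\Lie G_\chi$. For an invariant vector field $\xi$, Cartier's formula reads
$$(C\eta)(\xi)^p \ = \ \eta(\xi^{[p]})-\xi^{p-1}(\eta(\xi)) \ = \ \eta(\xi^{[p]}).$$
The right side equals $\eta(\xi)^p$ when $\xi$ is a root vector or comes from $\Lch$. Hence $C\eta=\eta$.

The Atiyah class is represented by the cocycle $h_{ij}^{-1}dh_{ij}$, whose pairing with $s$ is $h_{ij}^*\eta$. By our normalization the map $H^1_{et}(X,\Omega_{\log})\to H^1(X,\Omega)$ is the inclusion $\BF_p\subset k$. This gives $(b)$. For $(c)$, reduce the $H$-bundle to the Borel subgroup of $H$ contained in $B$, and apply $(b)$ and Lemma \ref{Borel formula}.
\end{proof}

\section{A $p$-th power operation on $\fg^*$}
\label{operation}

In this section and the next we assume that $p$ is not special for $G$. We give $\ft^*=\Lambda\otimes k$ the abelian restricted structure with $(d\chi)^{[p]}=d\chi$ for $\chi\in\Lambda$. Our goal is the following statement.

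\subsection{The statement}

\begin{proposition}
\label{p-structure}
The space $\fg^*$ has a $G$-invariant structure of restricted Lie algebra with the following properties.
\begin{itemize}
\item[$(a)$] An element $s\in\fg^*$ satisfies $s^{[p]}=s$ if and only if it is conjugate to $d\chi$ for some $\chi\in\Lambda$.
\item[$(b)$] The subspace $\fn^\perp$ is a restricted subalgebra, and the projection $\fn^\perp\to\ft^*$ is a restricted homomorphism.
\end{itemize}
\end{proposition}

\subsection{The case of simply connected derived group}
\label{sc case}

Assume that $[G,G]$ is simply connected. We embed $G$ in a group whose Lie algebra is self-dual.

\subsubsection{An even lattice}
Let $q_\alpha\in\{1,2,3\}$ be the squared length of $\check\alpha$, normalized to be $1$ on the short coroots of each component. Let $r$ be the least common multiple of the $q_\alpha$. Our assumption on $p$ says precisely that $p\nmid r$.

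The coroot lattice has a complement in $\Lch$. So there is a symmetric integral form $\kappa_0$ on $\Lch$ which vanishes on this complement and satisfies $\kappa_0(\check\alpha,y)=q_\alpha\langle\alpha,y\rangle$ for all $y\in\Lch$. On $M=\Lch\oplus\Lambda$ put
$$\kappa\bigl((y,\mu),(y',\mu')\bigr) \ = \ \kappa_0(y,y')+r\langle\mu,y'\rangle+r\langle\mu',y\rangle .$$
This form is even, and its determinant is a power of $r$ up to sign.

\subsubsection{The group $\hat G$}
Let $S$ be the torus with cocharacter lattice $\Lambda$. The assignment $\alpha\mapsto(r/q_\alpha)\check\alpha$ extends to a linear map $\BZ R\to\Lch$, and so defines a homomorphism from $S$ to the adjoint torus of $G$. Set $\hat G=G\rtimes S$. This is a reductive group whose maximal torus $\hat T=T\times S$ has cocharacter lattice $M$. Its coroots are the $(\check\alpha,0)$, and its roots $\hat\alpha$ are given by
\begin{equation}
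\label{new roots}
\hat\alpha(y,\mu) \ = \ \langle\alpha,y\rangle+\frac{r}{q_\alpha}\langle\mu,\check\alpha\rangle \ = \ \frac{1}{q_\alpha}\,\kappa\bigl((\check\alpha,0),(y,\mu)\bigr).
\end{equation}
In particular $\kappa$ is invariant under $W$. Over $\mathbb{Q}$ it therefore extends to an invariant form on the Lie algebra of the split group with this root datum, with $(e_\alpha,e_{-\alpha})=q_\alpha$. This extension is even on the Chevalley lattice. Reducing modulo $p$, we obtain a nondegenerate $\hat G$-invariant symmetric form $(\,,\,)$ on $\hg=\Lie\hat G$ which is the polarization of a quadratic form $Q$.

\subsubsection{The operation}
The map
$$\rho:\ \hg\longrightarrow\fg^*,\qquad u\longmapsto(u,-)|_{\fg}$$
is surjective and $G$-equivariant. Its kernel $\fz=\fg^\perp$ is a subspace of $\hat\ft=M\otimes k$ defined over $\BF_p$, and so is stable under the $p$-th power map. By \eqref{new roots} all roots vanish on $\fz$, so $\hat G$ fixes $\fz$ pointwise. Thus $\fg^*=\hg/\fz$ is a restricted Lie algebra on which $G$ acts by automorphisms.

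\begin{proof}[Proof of Proposition \ref{p-structure} in this case]
The map $\rho$ sends $M\otimes\BF_p$ onto $\Lambda\otimes\BF_p$. Hence it induces the given structure on $\ft^*$. Part $(b)$ follows since $\fn^\perp=\rho(\hat\ft\oplus\fn)$.

Suppose that $s^{[p]}=s$, and lift $s$ to $u\in\hg$. For large $N$ the element $u^{[p]^N}$ is semisimple and still lifts $s$. It is conjugate into $\hat\ft$ under $\hat G=\hat TG$, and hence under $G$. So $s$ is conjugate to an element of $\ft^*$ fixed by the $p$-th power map, that is, to some $d\chi$. The converse is clear.
\end{proof}

\subsection{The general case}
\label{general case}

We use the standard reduction by a central extension, in the form given in \cite[Sec. 7.2 and 7.3]{Schieder}: there is a central extension $\tilde G$ of $G$ by a torus $Z$ such that $[\tilde G,\tilde G]$ is simply connected, and every $G$-bundle on $X$ lifts to $\tilde G$.

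The space $\fg^*$ is the kernel of the restriction map $\tilde\fg^*\to(\Lie Z)^*$. Give the target its abelian restricted structure, as for $\ft^*$. The map kills brackets, since $([u,v],z)=(u,[v,z])=0$ for $z\in\Lie Z$. It commutes with $p$-th powers on root vectors and on $\tilde\ft^*$, and hence everywhere. Thus $\fg^*$ is a restricted ideal in $\tilde\fg^*$. A character of $\tilde T$ whose differential vanishes on $\Lie Z$ is congruent modulo $p$ to a character of $T$. Both parts of Proposition \ref{p-structure} now follow from the case of $\tilde G$. \qed

\section{The Atiyah functional and $p$-th powers}
\label{identity}

The structure of Section \ref{operation} is $G$-invariant, so it makes $H^0(X,\fg^*_E)$ a restricted Lie algebra. We now show that $a_E$ commutes with $p$-th powers. We first prove a local identity and then sum it over the points of $X$.

\subsection{A local identity}

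We use the notation of Section \ref{sc case}, and put $F=k((t))$. Recall that the Cartier operator gives
\begin{equation}
\label{Cartier}
\Res\Bigl(f^p\,\frac{db}{b}\Bigr) \ = \ \Bigl(\Res f\,\frac{db}{b}\Bigr)^p \qquad (f\in F,\ b\in F^*).
\end{equation}
Taking $b=f$ shows that $\Res(f^{p-1}df)=0$.

\subsubsection{The affine Lie algebra}
Let $\fa=(\hg\otimes F)\oplus kc$, where $c$ is central and
$$[u,v]_\fa \ = \ [u,v]+\Res(du,v)\,c .$$
This bracket is alternating also for $p=2$, because $(du,u)=dQ(u)$. The group $\hat G(F)$ acts on $\fa$, fixing $c$, by
$$g* u \ = \ \Ad_gu+\Res(\theta_g,u)\,c .$$
This is an action because $\theta_{gh}=\Ad_{h^{-1}}\theta_g+\theta_h$. It preserves the bracket because $d(\Ad_gu)=\Ad_g(du+[\theta_g,u])$.

We use two results of Jacobson \cite[V.7]{Jacobson}. First, suppose that a Lie algebra has a basis $(v_i)$ and elements $w_i$ with $(\ad v_i)^p=\ad w_i$. Then it has a unique restricted structure for which $w_i$ is the $p$-th power of $v_i$. Second, in any restricted Lie algebra the $p$-th power of a sum differs from the sum of the $p$-th powers by a universal homogeneous Lie polynomial of degree $p$ in the summands.

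\begin{lemma}
\label{affine lemma}
The Lie algebra $\fa$ has a restricted structure $v\mapsto v^{\langle p\rangle}$ with the following properties.
\begin{itemize}
\item[$(a)$] We have $c^{\langle p\rangle}=c$, and $(f\xi)^{\langle p\rangle}=f^p\xi^{[p]}$ for $f\in F$ and $\xi\in\hg$.
\item[$(b)$] There is a polynomial $1$-form $\omega$ on $\hg$ such that
$$u^{\langle p\rangle} \ = \ u^{[p]}+\Res(u^*\omega)\,c \qquad\text{for all } u\in\hg\otimes F.$$
\item[$(c)$] The action of $\hat G(F)$ commutes with $v\mapsto v^{\langle p\rangle}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\ad(f\xi)^p=\ad(f^p\xi^{[p]})$ on $\fa$. Indeed, this holds modulo $c$. The left side has no central term since $(\xi,[\xi,-])=0$, and the right side has none since $d(f^p)=0$. Choose $k$-bases $(\xi_i)$ of $\hg$ and $(f_a)$ of $F$. Jacobson's theorem gives a restricted structure satisfying $(a)$ for $c$ and the $f_a\xi_i$.

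For fixed $i$ the subalgebra $F\xi_i\oplus kc$ is nilpotent of class at most $2$. For $p=2$ it is abelian, as $(\xi_i,\xi_i)=2Q(\xi_i)=0$. So Lie polynomials of degree $p$ vanish on it, and $(a)$ holds for all $f\xi_i$.

Now apply Jacobson's formula to $u=\sum_iu_i\xi_i$. The central component of a Lie monomial of degree $p$ in the $u_i\xi_i$ is a linear combination of residues of forms $u_{i_1}\cdots u_{i_{p-1}}du_{i_p}$, with coefficients independent of $u$. This proves $(b)$, with $\omega$ homogeneous of total degree $p$. For $u=f\xi$ the form $u^*\omega$ is then a constant multiple of $f^{p-1}df$, which has residue $0$. This completes the proof of $(a)$.

An automorphism commutes with $p$-th powers as soon as it does so on a spanning set. By $(a)$ this is the case for the constant elements $g\in\hat G(k)$. Next let $g=y(b)$ with $y\in M$ and $b\in F^*$. This element preserves each $Fe_\alpha$, on which $p$-th powers vanish. For $h\in M$ we have
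$$g*(fh) \ = \ fh+\kappa(y,h)\Res\Bigl(f\,\frac{db}{b}\Bigr)c ,$$
so \eqref{Cartier} gives $(g*fh)^{\langle p\rangle}=g*(f^ph)$. Hence $(c)$ holds for $\hat T(F)$.

It remains to check that $\hat G(k)$ and $\hat T(F)$ generate $\hat G(F)$. The subgroup which they generate contains $x_\alpha(ab^{\hat\alpha(y)})$ for all $a\in k$, $b\in F^*$ and $y\in M$. If $p$ is odd, take $y=\check\alpha$ and note that the squares span $F$. If $p=2$, then $\hat\alpha$ takes an odd value by \eqref{new roots}, because $\check\alpha$ is primitive in $\Lch$. It also takes the value $2$, and hence the value $1$. In both cases the subgroup contains every $U_\alpha(F)$, and so equals $\hat G(F)$.
\end{proof}

Comparing central components in the equality $g*u^{\langle p\rangle}=(g*u)^{\langle p\rangle}$, we obtain for all $g\in\hat G(F)$ and $u\in\hg\otimes F$ the identity
\begin{equation}
\label{local identity}
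\Res(\theta_g,u^{[p]})+\Res(u^*\omega) \ = \ \bigl(\Res(\theta_g,u)\bigr)^p+\Res\bigl((\Ad_gu)^*\omega\bigr).
\end{equation}

\subsection{The global identity}

\begin{theorem}
\label{restricted}
Assume that $p$ is not special for $G$. For every $G$-bundle $E$ on $X$ and every $s\in H^0(X,\fg^*_E)$ we have
$$a_E(s^{[p]}) \ = \ a_E(s)^p .$$
\end{theorem}

\begin{proof}
If $\tilde E$ is a lift of $E$ as in Section \ref{general case}, then $a_E$ is the restriction of $a_{\tilde E}$. We may therefore assume that $[G,G]$ is simply connected. The section $s$ need not lift to $\hg_E$, so we compare a rational lift with local lifts.

The radical of the form $(\,,\,)$ on $\fz$ is $\fz_0=\fz\cap\fz^\perp=\fz\cap\fg$. Choose a complement $\fz_1$ to it in $\fz$, and let $\hg'=\fz_1^\perp$. Then $\hg=\hg'\oplus\fz_1$ as a $G$-module, and $\rho$ maps $\hg'$ onto $\fg^*$ with kernel $\fz_0$.

Use the notation of \eqref{adelic formula}, and lift $s$ to $u\in\hg'\otimes K$. Since $g_x\cdot s$ is integral at $x$, we can also lift $s$ to $u_x\in\hg'\otimes K_x$ in such a way that $\Ad_{g_x}u_x$ lies in $\hg'\otimes\CO_x$. For a basis $(z_j)$ of $\fz_0$ we then have
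$$u_x \ = \ u+\sum_jf_jz_j \qquad\text{with } f_j\in K_x .$$

We claim that the summands on the right commute in the affine Lie algebra at $x$. The $f_jz_j$ commute with each other because $\fz_0$ is central and isotropic. Each $z_j$ is a $G$-fixed vector of $\fg$, so $(z_j,u)=\langle s,z_j\rangle$ is a regular function on $X$ and thus constant. Therefore
$$[f_jz_j,u]_\fa \ = \ \langle s,z_j\rangle\Res_x(df_j)\,c \ = \ 0 ,$$
as claimed. The $p$-th power map is additive on commuting elements, so parts $(a)$ and $(b)$ of Lemma \ref{affine lemma} give $\Res_x(u_x^*\omega)=\Res_x(u^*\omega)$.

Now apply \eqref{local identity} to $g_x$ and $u_x$. Its last term vanishes, as $\Ad_{g_x}u_x$ is integral. Since $\theta_{g_x}$ takes values in $\fg$, the identity becomes
$$\Res_x\langle s^{[p]},\theta_{g_x}\rangle+\Res_x(u^*\omega) \ = \ \bigl(\Res_x\langle s,\theta_{g_x}\rangle\bigr)^p .$$
The residues of the rational form $u^*\omega$ add up to $0$. Summing over $x$ proves the theorem.
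\end{proof}

\section{Proof of the criteria}
\label{positive}

\subsection{Proof of $(a)$, $(b)$, $(g)$}

\begin{proof}[Proof of Theorem \ref{main} $(a)$]
If $E$ admits a connection then $a_E=0$, so all $\chi$-degrees vanish by Lemma \ref{degree lemma} $(b)$. For a Levi subgroup $L$, every homomorphism $\pi_1(L)\to\BZ/p$ is given by some $\chi\in\Lambda$ with $L\subset G_\chi$. The Levi condition thus follows from Lemma \ref{degree lemma} $(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(b)$ and $(g)$]
Part $(b)$ is the case $m=0$ of part $(g)$. Connections of type $\lambda$ form a torsor under the sheaf of $\fg_E$-valued forms with at most simple poles at the $x_i$ and residues in $\fn$. The first cohomology of this sheaf is dual to the space $V\subset H^0(X,\fg^*_E)$ of compatible sections. Adding $\lambda_i\,dt/t$ to $\nabla_{x_i}$ in \eqref{residue formula}, we see that the class of the torsor is the linear form
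$$\ell(s) \ = \ a_E(s)+\sum_i\langle s(x_i),\lambda_i\rangle$$
on $V$. By Lemma \ref{degree lemma} $(b)$, the condition in $(g)$ says that $\ell$ vanishes on those elements of $V$ which are sections of reductions. It is therefore necessary. We now assume it and show that $\ell=0$.

By Proposition \ref{p-structure} $(b)$, the space $V$ is a finite-dimensional restricted Lie algebra. The iterated $p$-th powers of an element span an abelian subalgebra, on which the $p$-th power map is Frobenius-semilinear. Since $k$ is algebraically closed, this subalgebra is the direct sum of a part on which the map is nilpotent and a part with a basis of fixed vectors. So it suffices to treat the following two cases.

Suppose first that $s^{[p]^N}=0$ for some $N$. Then $a_E(s)^{p^N}=0$ by Theorem \ref{restricted}. The image of each $s(x_i)$ in $\ft^*$ vanishes by Proposition \ref{p-structure} $(b)$. Hence $\ell(s)=0$.

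Suppose next that $s^{[p]}=s$, and view $s$ as an equivariant map $E\to\fg^*$. By Proposition \ref{p-structure} $(a)$ its image lies in the union of the finitely many closed orbits $G\cdot d\chi$. The variety $E$ is connected and reduced, so the map factors through one orbit $G/G_\chi$. Thus $s$ is the section of a reduction, and $\ell(s)=0$ by assumption.
\end{proof}

\subsection{Proof of $(d)$}

\begin{proof}[Proof of Theorem \ref{main} $(d)$]
Assume that $E$ satisfies the Levi condition, and let $E_\chi$ be a reduction to $G_\chi$. By Lemma \ref{stabilizer} $(b)$, the group $G_\chi/G_\chi^\circ$ is an elementary abelian $p$-group, and it is trivial if the center of $G$ is smooth. Under either hypothesis all torsors on $X$ under this group are trivial. So $E_\chi$ reduces to $G_\chi^\circ$, which is a Levi subgroup by Lemma \ref{stabilizer} $(c)$. Its $\chi$-degree vanishes by Lemma \ref{degree lemma} $(c)$. As good primes are not special, part $(b)$ gives a connection. The converse is part $(a)$.
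\end{proof}

\section{Bundles without connections}
\label{negative}

For a $T$-bundle $E_T$ and a root $\delta$ we write $L_\delta$ for the associated line bundle. Recall that a general line bundle of degree less than $g_X-1$ has $H^0=0$ and $H^1\neq 0$.

\subsection{Artin-Schreier covers and proof of $(f)$}

\subsubsection{The construction}
\label{AS construction}
Assume that $g_X\geq 2$, and let $\pi:Y\to X$ be a connected \'etale cover with group $\langle\tau\rangle\cong\BZ/p$. Let $p\mid n$, and let $e$ be a non-zero integer.

The map $y\mapsto(\tau-1)^2y$ from $Y$ to its Jacobian is not constant. Otherwise $\tau$ would act on the Jacobian unipotently and with finite order, hence trivially, contradicting $g_Y>g_X$. So for a general point $y$ the class of the divisor $D=e(\tau y-y)$ is not $\tau$-invariant. Choose a stable bundle $V$ of rank $n/p$ on $Y$ with $\det V=\CO(D)$, and put $E=\pi_*V$.

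The bundles $\tau^{j*}V$ are stable of degree $0$ and pairwise non-isomorphic, and their direct sum is $\pi^*E$. A subbundle of $E$ of non-negative degree pulls back to a $\tau$-invariant partial sum. Hence $E$ is stable. Furthermore
$$\det E \ = \ \Nm(\det V)\otimes(\det\pi_*\CO_Y)^{\otimes n/p} \ = \ \CO_X .$$
Indeed $\pi_*D=0$, and $\det\pi_*\CO_Y$ is trivial together with its natural connection, since the sign of a $p$-cycle is $1$ in $k$. Thus $E$ is an $\SL_n$-bundle.

Locally on $X$ there is a function $z$ on $Y$ with $\tau^*z=z+1$, unique up to adding a function from $X$. Multiplication by $z$ therefore defines a global section $s$ of $\mathcal{E}nd(E)/\CO_X=\mathfrak{sl}(E)^*$.

\begin{lemma}
\label{AS lemma}
We have $a_E(s)=e$ in $k$.
\end{lemma}

\begin{proof}
Choose a rational frame of $V$ whose determinant has divisor $D$, and let $\nabla$ be the connection making it horizontal. The norm of this determinant trivializes $\det E$, so $\pi_*\nabla$ is a rational $\SL_n$-connection. Over each $x\in X$ choose a regular connection $\nabla_x$ on $V$ near $\pi^{-1}(x)$. After adding a regular form we may assume that $\pi_*\nabla_x$ is an $\SL_n$-connection too.

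At a point $y'$ over $x$, the form $\tr(\nabla_x-\nabla)$ has at most a simple pole, with residue the multiplicity of $y'$ in $D$. Choosing $z$ regular along each fiber, we get from \eqref{residue formula}
$$a_E(s) \ = \ \sum_x\sum_{y'\mapsto x}\Res_{y'}\bigl(z\,\tr(\nabla_x-\nabla)\bigr) \ = \ e\,\bigl(z(\tau y)-z(y)\bigr) \ = \ e . $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(f)$]
If $p\mid n$ and the $p$-rank is positive, take $e=1$ above. Otherwise part $(d)$ applies. A stable $\SL_n$-bundle satisfies the Levi condition, as it has no reduction to a proper Levi subgroup and $\pi_1(\SL_n)=0$.
\end{proof}

\subsection{Proof of $(e)$}

Let $\prod G_i$ be the simply connected cover of $[G,G]$, written as a product of simple groups. We induce $E$ from a product of $G_i$-bundles $E_i$, each of which is trivial or has no reduction to a proper Levi subgroup. Levi reductions of $E$ come from Levi reductions of the $E_i$. Those of a trivial bundle are trivial, since quotients by Levi subgroups are affine. So all Levi reductions of $E$ have degree $0$, and it remains to arrange that $a_E\neq 0$.

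\subsubsection{Bad primes}
Suppose that $p$ is bad for $G_1$. Choose a simple coroot $\check\alpha_j$ of $G_1$ which has coefficient $p$ in the highest coroot, and whose fundamental weight $\varpi_j$ has order $N$ prime to $p$ modulo the root lattice. In Bourbaki's numbering one can take $j=1$ for $B_n$, $j=2$ for $C_n$ and $D_n$, $j=4$ for $E_6$ with $p=3$, and $j=1$ for $E_7$ with $p=2$. In the other cases the second condition is automatic. Put $\chi=N\varpi_j\in\BZ R$.

Let $H$ be the identity component of $(G_1)_\chi$. Its coroots include the highest coroot and all simple coroots except $\check\alpha_j$, so $H$ is semisimple. Let $T_1\subset B_H$ be its standard maximal torus and Borel subgroup. Take a general $T_1$-bundle of degree $\check\alpha_j$. Since $g_X\geq5$, we have $H^0(L_\delta)=0$ and $H^1(L_\delta)\neq0$ for every root $\delta$ of $G_1$. Choose a non-zero class in $H^1(L_\delta)$ for each simple root $\delta$ of $H$. These data lift to a $B_H$-bundle, because coherent $H^2$ vanishes on a curve. Let $E_1$ be the induced $G_1$-bundle, and let the other $E_i$ be trivial. Then $d\chi$ defines a section $s$ of $\fg^*_E$, and $a_E(s)=N\neq0$ by Lemma \ref{Borel formula}.

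If $E_1$ reduced to a proper Levi subgroup, a non-trivial torus $S'$ would act faithfully on it. The bundle associated with $\Lie G_1/\Lie B_H$ is filtered by line bundles $L_\delta$, and so has no sections. Hence our $B_H$-reduction is an isolated point of the scheme of such reductions, and $S'$ preserves it. The action on the $T_1$-bundle then embeds $S'$ in $T_1$. It must fix each of the chosen classes, so all simple roots of $H$ are trivial on $S'$. This is impossible as $H$ is semisimple.

\subsubsection{Non-smooth center}
Suppose now that $p$ is good, that $X$ has positive $p$-rank, and that $\mu\in\Lambda$ has order $p$ modulo $\BZ R$. Then $\mu$ lies in the weight lattice of $\prod G_i$. As $p$ is good, its class modulo $\BZ R$ is non-zero only in certain factors $G_i=\SL_{n_i}$ with $p\mid n_i$, say for $i=1,\dots,l$.

Divide the standard basis of $k^{n_i}$ into $p$ blocks of equal size, with determinant characters $b_{i,0},\dots,b_{i,p-1}$. Modulo $\BZ R$ these characters all have the same class, and it has order $p$. So $\mu\equiv\sum_ic_ib_{i,p-1}$ for integers $c_i$ prime to $p$. Put
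$$\chi \ = \ \sum_{i=1}^l c_i\sum_{j=0}^{p-1}j\,b_{i,j}.$$
Modulo $\BZ R$ this is $0$ for odd $p$ and $\mu$ for $p=2$. Hence $\chi\in\Lambda$. Let $w\in W$ shift the blocks cyclically in all $l$ factors, with $wb_{i,j}=b_{i,j-1}$. Then
$$w\chi-\chi \ = \ -p\sum_ic_ib_{i,p-1} \ \in \ p\Lambda .$$
So $d\chi\in\fg^*$ is fixed by the group generated by the block diagonal matrices and a lift of $w$.

For $i\leq l$ let $E_i$ be the stable bundle of Section \ref{AS construction}, with its section $s_i$. Use the same cover $Y$ for all $i$, with $e=1$ for $i=1$ and $e=p$ for $i>1$. Let the other $E_i$ be trivial. The decompositions of the $\pi^*E_i$ reduce the structure group to the group just described. Thus $d\chi$ defines a section $s$ of $\fg^*_E$, which restricts to $c_is_i$ on $\mathfrak{sl}(E_i)$. By Lemma \ref{AS lemma} we have $a_E(s)=c_1\neq0$. This completes the proof of part $(e)$. \qed

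\subsection{Special characteristics and proof of $(c)$}

\subsubsection{Three roots}
Assume that $p$ is special and that $g_X\geq4$. In a subsystem of type $B_2$ (if $p=2$) or $G_2$ (if $p=3$), choose positive short roots $\alpha$ and $\beta$ whose sum $\gamma$ is a long root. Then $\alpha+\gamma$ and $\beta+\gamma$ are not roots, and
$$\check\alpha+\check\beta=p\check\gamma,\qquad\langle\alpha,\check\gamma\rangle=\langle\beta,\check\gamma\rangle=1,\qquad\langle\beta,\check\alpha\rangle=p-2 .$$
Let $\Sigma=\{\sigma\in\ft^*\mid\sigma(h_\alpha)=0\}$. Every $\sigma\in\Sigma$ also kills $h_\beta=-h_\alpha$. Evaluating $\alpha$ and $\beta$ shows that $h_\gamma\notin kh_\alpha$, so some $\sigma\in\Sigma$ has $\sigma(h_\gamma)\neq0$.

The groups $U_\alpha$ and $U_\gamma$ commute, and $[e_\alpha,e_{-\gamma}]=\pm e_{-\beta}$. So for suitably scaled vectors $f_\delta\in\fg^*$ of weight $\delta$, and for $\sigma\in\Sigma$,
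\begin{equation}
\label{action}
x_\alpha(a)x_\gamma(b)\cdot(\sigma+yf_\beta) \ = \ \sigma+yf_\beta+\bigl(ay-b\,\sigma(h_\gamma)\bigr)f_\gamma .
\end{equation}

\subsubsection{The construction}
Fix $x\in X$, and choose a $T$-bundle $E_T$ of degree $\check\gamma$ with $L_\beta=\CO(x)$. All $L_\delta$ have degree at most $2$. After twisting by a general bundle of degree $0$ under the torus $(\ker\beta)^\circ_{red}$, we may assume that $H^0(L_\delta)=0$ for all roots $\delta\neq\beta$. Let $\varphi$ span $H^0(L_\beta)$.

Multiplication by $\varphi$ maps $H^1(L_\alpha)$ onto $H^1(L_\gamma)\neq0$. Choose a class $\varepsilon\in H^1(L_\alpha)$ with $\varphi\varepsilon\neq0$, represented by a cocycle $\varepsilon_{ij}$. Let $E$ be obtained from $E_T$ by twisting with the cocycle $x_\alpha(\varepsilon_{ij})x_\gamma(\varphi\varepsilon_{ij})$. By \eqref{action}, each $\sigma\in\Sigma$ gives a global section
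$$s_\sigma \ = \ \sigma+\sigma(h_\gamma)\,\varphi f_\beta$$
of $\fg^*_E$. Lemma \ref{Borel formula} shows that $a_E(s_\sigma)=\sigma(h_\gamma)$. In particular $E$ admits no connection.

\begin{lemma}
\label{all sections}
Every global section of $\fg^*_E$ is of the form $s_\sigma$ with $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Order the weights by a generic linear function which is positive on the positive roots. On each open set of the cover, decompose a given section $s$ into weight components. The transition functions only add terms of higher weight. So the lowest component which occurs is a global section, and its weight is $0$ or $\beta$.

Thus $s$ has no components of negative weight, and its component of weight $0$ is a constant $\sigma\in\ft^*$. The components of weight $\alpha$ exhibit $\sigma(h_\alpha)\varepsilon_{ij}$ as a coboundary, so $\sigma\in\Sigma$. If $s-s_\sigma$ were non-zero, its lowest component would be $a\varphi f_\beta$ with $a\in k^*$. Its components of weight $\gamma$ would then exhibit $a\varphi\varepsilon_{ij}$ as a coboundary, contrary to the choice of $\varepsilon$.
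\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(c)$]
Let $E_\chi$ be a reduction of $E$ to some $G_\chi$. By Lemma \ref{all sections} its section is some $s_\sigma$, and by Lemma \ref{degree lemma} its $\chi$-degree is $\sigma(h_\gamma)$. Suppose that this is non-zero.

The values of $s_\sigma$ at $x$ and at another point show that the orbit of $d\chi$ contains both $\sigma$ and $\sigma+yf_\beta$ for some $y\neq0$. Acting by $T$, we see that it contains the line $\sigma+kf_\beta$. Since $G_\chi$ is smooth, the tangent space to the orbit at $\sigma$ is $\fg\cdot\sigma$. This space is spanned by the $f_\delta$ with $\sigma(h_\delta)\neq0$. It does not contain $f_\beta$, because $\sigma(h_\beta)=0$. This contradiction shows that all $\chi$-degrees vanish, although $E$ admits no connection.
\end{proof}

\end{document}
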